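\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\mo}{\operatorname{mod}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Imi}{\operatorname{Im}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\sI}{\mathscr I}
\newcommand{\sP}{\mathscr P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\begin{document}

\title{Infinite paths from injective to projective modules}
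\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve a problem posed by D.~Smith in 2007 on the homological characterization of almost laura algebras. We prove that an artin algebra has a path from an injective to a projective module involving the infinite radical if and only if the infinite radical contains a single nonzero homomorphism from an indecomposable module of projective dimension at least two to one of injective dimension at least two. The other characterization proposed by Smith fails, already for a gentle algebra with five simple modules. We also obtain new characterizations of laura algebras and prove Skowro\'nski's conjecture on laura algebras for all almost laura algebras.
\end{abstract}

\maketitle

\begin{center}
{\sc 0. Introduction}
\end{center}

All algebras in this paper are artin algebras over a commutative artin ring $K$. For an algebra $A$ we write $\mo A$ for the category of finitely generated right $A$-modules, $D$ for the standard duality, and $\ind A$ for the indecomposable modules, taken up to isomorphism. The radical of $\mo A$ is denoted by $\rad$, and the intersection of its powers by $\rad^\infty$. Further, $\Gamma_A$ is the Auslander-Reiten quiver of $A$, and $\tau$ is its translation.

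A \emph{path} in $\ind A$ is a sequence $M_0\to M_1\to\cdots\to M_t$, $t\geq0$, of nonzero homomorphisms between indecomposable modules. Then $M_0$ is a \emph{predecessor} of $M_t$, and $M_t$ is a \emph{successor} of $M_0$. The path is \emph{infinite} if one of its homomorphisms lies in $\rad^\infty$, and \emph{finite} otherwise. Happel, Reiten and Smal{\o} \cite{HRS} introduced the class $\cL_A$ of indecomposable modules all of whose predecessors have projective dimension at most one. Dually, $\cR_A$ consists of those all of whose successors have injective dimension at most one. By \cite{HRS} and \cite{CL}, we have $\ind A=\cL_A\cup\cR_A$ if and only if every indecomposable module has projective or injective dimension at most one. Thus a condition on paths of arbitrary length can be tested on single modules.

Two generalizations of this class of algebras have been studied. Following Assem and Coelho \cite{AC} (see also Reiten and Skowro\'nski \cite{RS}), $A$ is \emph{laura} if $\ind A\setminus(\cL_A\cup\cR_A)$ is finite. Following Smith \cite{Sm}, $A$ is \emph{almost laura} if $\rad^\infty$ vanishes between the modules of this set. For both classes it was asked whether the paths can again be removed from the definition. Skowro\'nski \cite{Sk3} conjectured that $A$ is laura as soon as only finitely many indecomposable modules have both dimensions at least two. This is known for string algebras \cite{Di}, toupie algebras \cite{CDHL} and cycle-finite algebras \cite{Sy}. Smith \cite[Problem 1]{Sm} asked whether the following conditions are equivalent.
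\begin{itemize}
\item[(a)] $A$ is almost laura.
\item[(b)] $\rad^\infty(M,N)=0$ for all $M,N\in\ind A$ with $\pd M\geq2$ and $\id N\geq2$.
\item[(c)] There is no infinite path between modules having both projective and injective dimension at least two.
\end{itemize}
He proved that (a) holds if and only if there is no infinite path from an injective to a projective module \cite[Proposition 2.2]{Sm}. In particular, (a) implies (b) and (c). We know of no earlier result on the converses.

We solve Smith's problem completely: (b) implies (a), while (c) does not. We also prove Skowro\'nski's conjecture for the algebras satisfying (b). We do not settle that conjecture in general.

Our starting point is an idea of Malicki, de la Pe\~na and Skowro\'nski \cite{MPS}. When the infinite radical is kept off the cycles through a family of modules, these cycles can be drawn in $\Gamma_A$. An infinite family is then forced into a semistable component with an oriented cycle \cite[Proposition 2.7]{MPS}, whose shape is known from work of Liu and Zhang. We apply this idea to paths from injective to projective modules. Since (b) concerns single homomorphisms, it does not keep the infinite radical off such paths in advance, and an additional tool is needed. We replace a homomorphism in $\rad^\infty$ by an infinite chain of irreducible homomorphisms through which it factors, and show that (b) allows us to translate the whole chain by $\tau^{-1}$. The chain is forced into a component with an oriented cycle, and there one of its translates contradicts (b).

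Section \ref{main} states the results. Sections \ref{chains} and \ref{semistable} treat chains and semistable components over arbitrary algebras. Sections \ref{pf1} and \ref{pf2} contain the proofs of Theorems \ref{thm1}, \ref{thm3} and \ref{thm4}, and Section \ref{example} contains the example proving Theorem \ref{thm2}. For the general theory we refer to \cite{ARS}.

\section{Main results and related background}\label{main}

For an algebra $A$, let $\Omega_A$ be the set of modules lying on paths in $\ind A$ from an injective to a projective module. Put
\[
\sI=\{X\in\ind A\mid \Hom(DA,X)\neq0\},\qquad
\sP=\{X\in\ind A\mid \Hom(X,A)\neq0\}.
\]
Recall that, for $X\in\ind A$,
\[
\pd X\geq2\iff \tau X\in\sI,\qquad \id X\geq2\iff\tau^{-1}X\in\sP .
\]
Hence $\Omega_A$ contains $\sI\cap\sP$ and every module outside $\cL_A\cup\cR_A$.

The first two theorems answer Smith's question.

\begin{thm}\label{thm1}
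The following statements are equivalent for an algebra $A$.
\begin{enumerate}
\item $A$ is almost laura, that is, every path in $\ind A$ from an injective to a projective module is finite.
\item $\rad^\infty(M,N)=0$ for all $M,N\in\ind A$ with $\pd M\geq2$ and $\id N\geq2$.
\item $\rad^\infty(M,N)=0$ for all $M\in\sI$ and $N\in\sP$.
\end{enumerate}
\end{thm}

Condition (iii) cannot be weakened to $\rad^\infty(DA,A)=0$; see \cite[Remark 2.4]{Sm}.

\begin{thm}\label{thm2}
Over every field there is a gentle algebra with five simple modules which satisfies {\rm(c)} and is not almost laura.
\end{thm}

The next theorem makes no assumption on the infinite radical.

\begin{thm}\label{thm3}
Let $A$ be an algebra such that infinitely many modules lie on paths in $\Gamma_A$ from an injective to a projective module. Then infinitely many $X\in\ind A$ satisfy $\pd X\geq2$ and $\id X\geq2$, and $\sI\cap\sP$ is infinite.
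\end{thm}

These results lead to the following characterizations of laura algebras.

\begin{thm}\label{thm4}
The following statements are equivalent for an algebra $A$.
\begin{enumerate}
\item $A$ is laura.
\item Only finitely many $M\in\ind A$ with $\pd M\geq2$ admit a nonzero homomorphism to some $N\in\ind A$ with $\id N\geq2$.
\item $A$ satisfies {\rm(b)}, and all but finitely many $X\in\ind A$ have $\pd X\leq1$ or $\id X\leq1$.
\item $A$ satisfies {\rm(b)}, and $\sI\cap\sP$ is finite.
\end{enumerate}
\end{thm}

A module lying on a cycle in $\ind A$ is called \emph{cycle-finite} if all cycles through it are finite. A cycle through a module of $\Omega_A$ can be inserted into a path from an injective to a projective module. So Theorem \ref{thm1} gives a homological condition under which the structure theorems of \cite{MPS} apply.

\begin{cor}
If $A$ satisfies {\rm(b)}, then every module of $\Omega_A$ lying on a cycle is cycle-finite.
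\end{cor}

We close this section with the question that remains. By Theorem \ref{thm4}, Skowro\'nski's conjecture is equivalent to the following assertion: a single nonzero homomorphism in $\rad^\infty(M,N)$, with $\pd M\geq2$ and $\id N\geq2$, forces infinitely many indecomposable modules to have both dimensions at least two. Theorem \ref{thm2} shows that these modules need not be joined by any infinite path.

\section{Chains and the infinite radical}\label{chains}

We use the Auslander-Reiten formulas
\[
\Ext^1(X,Y)\cong D\underline{\Hom}(\tau^{-1}Y,X)\cong D\overline{\Hom}(Y,\tau X).
\]
If $\id Y\leq1$, the middle term equals $D\Hom(\tau^{-1}Y,X)$. For given $X,Y$ we have $\rad^r(X,Y)=\rad^\infty(X,Y)$ for all large $r$. A homomorphism $X\to Y$ in $\ind A$ which is not in $\rad^\infty$ yields a path in $\Gamma_A$ from $X$ to $Y$.

The first two lemmas are essentially known (compare \cite[II.1]{HRS}, \cite[Section 1]{AC} and \cite{ACT}). We include short proofs.

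\begin{lem}\label{stable}
For all but finitely many $X\in\Omega_A$, the modules $\tau X$ and $\tau^{-1}X$ belong to $\Omega_A$.
\end{lem}

\begin{proof}
Let $X,X'\in\Omega_A$. If $\Hom(X',\tau X)\neq0$, then $\tau X$ is a successor of $X'$ and a predecessor of $X$, so $\tau X\in\Omega_A$. Hence the modules $X\in\Omega_A$ with $\tau X\notin\Omega_A$ form a set on which $\Hom(-,\tau -)$ vanishes. By Skowro\'nski's lemma \cite[Lemma 2]{Sk1}, a set of pairwise nonisomorphic indecomposable modules with this property has at most $\operatorname{rk}K_0(A)$ elements. The other claim is dual.
\end{proof}

\begin{lem}\label{right}
Let $X\in\ind A$.
\begin{enumerate}
\item If $X\notin\cR_A$, then $\Hom(X,V)\neq0$ for some $V\in\ind A$ with $\id V\geq2$.
\item If $\tau^{-1}X$ is nonzero and is a predecessor of a projective module, then $X\notin\cR_A$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\mathcal V$ be the set of $V\in\ind A$ with $\id V\geq2$, and let $\mathcal T$ be the torsion class of modules $Z$ with $\Hom(Z,\mathcal V)=0$. Take an indecomposable $Z\in\mathcal T$. Then $\id Z\leq1$. In an exact sequence $0\to Z\to E\to V\to0$ with $V\in\mathcal V$ we have $\id E\geq2$, so $E=E_1\oplus E_2$ with $E_1\in\mathcal V$. The image of $Z$ lies in $E_2$, so $V\cong E_1\oplus E_2/Z$. Hence $E_2=Z$ and the sequence splits. Thus $\Hom(\tau^{-1}Z,V)\cong D\Ext^1(V,Z)=0$, and $\mathcal T$ is closed under $\tau^{-1}$.

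If $Y\in\ind A$ has torsion part $tY$, we get $\Ext^1(Y/tY,tY)=0$, so $tY$ is $0$ or $Y$. Therefore the indecomposable modules of $\mathcal T$ are closed under successors, and so they lie in $\cR_A$.

(ii) Suppose $X\in\cR_A$, and let $\tau^{-1}X=Z_0\to\cdots\to Z_s$ be a path. If $\tau Z_i\in\cR_A$, then $\Ext^1(Z_{i+1},\tau Z_i)\cong D\Hom(Z_i,Z_{i+1})\neq0$. So $\tau Z_{i+1}$ is nonzero and is a successor of $\tau Z_i$. By induction $\tau Z_s\neq0$, and $Z_s$ is not projective.
\end{proof}

These lemmas and their duals show that only finitely many modules of $\Omega_A$ lie in $\cL_A\cup\cR_A$. This recovers the known fact \cite{AC}, \cite{Sk3} that $A$ is laura if and only if $\Omega_A$ is finite.

By a \emph{chain} we mean an infinite sequence of nonisomorphisms in $\ind A$,
\[
\xi:\quad X_0\xrightarrow{u_1}X_1\xrightarrow{u_2}X_2\longrightarrow\cdots .
\]
For $Y\in\mo A$ put $\Hom(\xi,Y)=\varprojlim\Hom(X_n,Y)$. Its elements are the families $f=(f_n)$ with $f_{n-1}=f_nu_n$, and all $f_n$ lie in $\rad^\infty$. Passing to a subsequence of $\xi$ does not change $\Hom(\xi,Y)$. If $f_0\neq0$, then all compositions $u_n\cdots u_1$ are nonzero. Since the radical of an endomorphism ring is nilpotent, each module then occurs in $\xi$ only finitely often.

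We need two standard properties of inverse systems $(M_n)$ of $K$-modules of finite length. The inverse limit is exact on such systems, and the image of $\varprojlim M_n$ in $M_0$ is the intersection of the images of the $M_n$. The next lemma is a variant of \cite[Lemma 2.1]{Sk2}.

\begin{lem}\label{chain}
Let $X,Y\in\ind A$, and let $N$ be a $K$-submodule of $\Hom(X,Y)$.
\begin{enumerate}
\item If $\rad^\infty(X,Y)\not\subseteq N$, there are a chain $\xi$ of irreducible homomorphisms starting at $X$ and an element $f\in\Hom(\xi,Y)$ with $f_0\notin N$.
\item Let $\xi$ be a chain starting at $X$, and let $f\in\Hom(\xi,Y)$ with $f_0\notin N$. Then there are irreducible homomorphisms $h_r:Y_r\to Y_{r-1}$ in $\ind A$, $r\geq1$, with $Y_0=Y$, such that for each $r$ some $g\in\Hom(\xi,Y_r)$ satisfies $h_1\cdots h_rg_0\notin N$. Each module occurs only finitely often among the $Y_r$.
\end{enumerate}
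\end{lem}

\begin{proof}
(i) If $u:Z\to E$ is minimal left almost split, then $\rad^{r+1}(Z,Y)=\rad^r(E,Y)u$ for all $r$. Hence $\rad^\infty(Z,Y)=\rad^\infty(E,Y)u$. Decomposing $E$, we choose inductively irreducible homomorphisms $u_n$ such that $\rad^\infty(X_n,Y)u_n\cdots u_1\not\subseteq N$. These submodules decrease, so they stabilize. Their intersection is the image of $\Hom(\xi,Y)$ in $\Hom(X,Y)$.

(ii) Dually, a minimal right almost split homomorphism $E\to Z$ induces surjections $\rad^\infty(X_n,E)\to\rad^\infty(X_n,Z)$, and hence a surjection $\Hom(\xi,E)\to\Hom(\xi,Z)$. Apply this to $Z=Y_{r-1}$ and choose a suitable indecomposable summand $Y_r$ of $E$. The last claim holds because all $h_1\cdots h_r$ are nonzero.
\end{proof}

The following lemma allows us to translate a chain.

\begin{lem}\label{shift}
Let $\xi=(X_n)$ be a chain such that $X_0$ is a successor of an injective module. Let $Y\in\Omega_A$ and $f\in\Hom(\xi,Y)$. Assume that $f_0$ is not a sum of compositions $X_0\to DA\to Y$ whose second factor lies in $\rad^\infty$. Then no $X_n$ is injective, and there is a chain $\xi'$ with terms $\tau^{-1}X_n$ such that $\Hom(\xi',Y')\neq0$ for some $Y'\in\Omega_A$.
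\end{lem}

\begin{proof}
Apply Lemma \ref{chain}(ii) to the module $N$ of all such sums. The modules $Y_r$ lie in $\Omega_A$. By Lemma \ref{stable} we can choose $r$ so large that $Y'=\tau^{-1}Y_r\in\Omega_A$ and $\rad^r(DA,Y)=\rad^\infty(DA,Y)$. Take $g\in\Hom(\xi,Y_r)$ with $h_1\cdots h_rg_0\notin N$. By the choice of $r$, the homomorphism $g_0$ does not factor through an injective module. In particular, no $X_n$ is injective.

Now apply the equivalence $\tau^{-1}:\overline{\mo}\,A\to\underline{\mo}\,A$. Representatives of the morphisms $\tau^{-1}u_n$ form a chain $\xi'$. The morphisms $\tau^{-1}g_n$ form a nonzero element of $\varprojlim\underline{\Hom}(\tau^{-1}X_n,Y')$. By exactness of the inverse limit, this element lifts to $\Hom(\xi',Y')$.
\end{proof}

\section{Semistable components}\label{semistable}

A module $X\in\ind A$ is \emph{right stable} if $\tau^{-n}X\neq0$ for all $n\geq0$. Left stable modules are defined dually, and \emph{stable} means left and right stable. A \emph{right stable component} is a connected component of the full subquiver of $\Gamma_A$ on the right stable modules. Left stable and stable components are defined in the same way, and \emph{semistable} means left stable or right stable. Recall that $\Gamma_A$ is locally finite, and that a path $Z_0\to\cdots\to Z_n$ in $\Gamma_A$ is \emph{sectional} if $\tau Z_{i+1}\neq Z_{i-1}$ for $0<i<n$. We use the following published results and their duals.

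\begin{itemize}
\item[(F1)] The composition of irreducible homomorphisms along a sectional path of length $n$ lies in $\rad^n\setminus\rad^{n+1}$ \cite{IT}. In particular it is nonzero, and the sectional paths between two given modules have bounded length.
\item[(F2)] A stable component with an oriented cycle consists of $\tau$-periodic modules \cite{Zh}, \cite{Li1}. An infinite semistable component containing a $\tau$-periodic module is a stable tube $\mathbb Z\mathbb A_\infty/(\tau^r)$ \cite{HPR}.
\item[(F3)] Let $\cD$ be a right stable component with an oriented cycle and without $\tau$-periodic modules. Then $\cD$ contains a sectional path $Z_1\to Z_2\to\cdots$ which meets every $\tau$-orbit of $\cD$ and satisfies $Z_{n+t}=\tau^{-m}Z_n$ for all $n$, where $m>t\geq1$ \cite[Lemma 2.2 and Theorem 2.3]{Li2}.
\end{itemize}

Let $\cD$ be an infinite right stable component. An arrow $X\to Y$ in $\cD$ gives an arrow $Y\to\tau^{-1}X$. Hence $\cD$ is closed under $\tau^{-1}$. By induction on the length of a walk, for $X,Y\in\cD$ there is a path of positive length in $\cD$ from $X$ to $\tau^{-k}Y$ for all large $k$. The dual statement holds in infinite left stable components, and both hold in infinite stable components.

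We also record what happens at the boundary of $\cD$. Let $M\in\cD$, and let $M'$ be a module such that $I=\tau^{-s}M'$ is injective, $s\geq0$. Then
\begin{equation}\label{boundary}
\begin{aligned}
&\text{an arrow $M\to M'$ gives arrows $\tau^{-s}M\to I\to\tau^{-s-1}M$,}\\
&\text{an arrow $M'\to M$ gives an arrow $I\to\tau^{-s}M$.}
\end{aligned}
\end{equation}

The straightening argument in the next lemma goes back to Liu \cite{Li2}.

\begin{lem}\label{straight}
Let $\cD$ be an infinite right stable component containing a path of length $n$ from $X$ to $Y$. Then, for some $r\geq0$, $\cD$ contains a sectional path of length $n-2r$ from $\tau^{-r}X$ to $Y$ and a sectional path from $Y$ to $\tau^{-(n-r)}X$.
\end{lem}

\begin{proof}
If the path $Z_0\to\cdots\to Z_n$ has $Z_{i-1}=\tau Z_{i+1}$, replace it by
\[
\tau^{-1}Z_0\to\cdots\to\tau^{-1}Z_{i-1}=Z_{i+1}\to\cdots\to Z_n .
\]
After $r$ such steps we reach a sectional path $Y_0\to\cdots\to Y_s$ with $s=n-2r$. Then $Y_s\to\tau^{-1}Y_{s-1}\to\cdots\to\tau^{-s}Y_0$ is sectional too.
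\end{proof}

The next two lemmas produce oriented cycles. They play the role of \cite[Proposition 2.7]{MPS}.

\begin{lem}\label{left}
Let $X,Y\in\ind A$, with $X$ not $\tau$-periodic. Assume that, for infinitely many $k\geq0$, there is a path in $\Gamma_A$ from $Y$ to $\tau^kX$. Then the modules $\tau^kX$ with $k$ large lie in an infinite left stable component with an oriented cycle. Only finitely many $k$ admit such a path consisting of right stable modules.
\end{lem}

\begin{proof}
Consider such a path. If it contains a module which is not left stable, let $\tau^{-s}P$, with $P$ projective, be the last one. Applying $\tau^s$ to the remaining part gives a path of left stable modules from an immediate successor of $P$ to $\tau^{k+s}X$. Hence there is a fixed module $M$ with paths of left stable modules from $M$ to $\tau^kX$ for infinitely many $k$. The left stable component of $M$ is infinite, and it contains paths from $\tau^kX$ to $M$ for all large $k$. So it has an oriented cycle.

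If infinitely many of the original paths consisted of right stable modules, the same argument would take place in a stable component. Then $X$ would be $\tau$-periodic by (F2).
\end{proof}

\begin{lem}\label{interval}
Let $\cD$ be a right stable component and $Y\in\cD$. Assume that infinitely many successors of $Y$ in $\cD$ admit a path in $\Gamma_A$ to a projective module. Then $\cD$ has an oriented cycle.
\end{lem}

\begin{proof}
By \eqref{boundary}, each of these successors has a path in $\cD$ to a projective module or to an immediate predecessor of an injective module. There are only finitely many such targets. So, for one of them, say $M$, the paths in $\cD$ from $Y$ to $M$ have unbounded length. Lemma \ref{straight} turns them into sectional paths from modules $\tau^{-r}Y$ to $M$, and by (F1) the numbers $r$ are unbounded. For large $r$ there is also a path of positive length in $\cD$ from $M$ to $\tau^{-r}Y$.
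\end{proof}

\begin{lem}\label{trace}
Let $\cD$ be an infinite right stable component containing the end of a path in $\Gamma_A$ which starts at an injective module. Then there is an arrow $I\to Y$, with $I$ injective and $Y\in\cD$, such that infinitely many modules are reached from $Y$ by paths in $\cD$ consisting of modules from $\sI$.
\end{lem}

\begin{proof}
Let $\mathcal Y$ be the finite set of modules in $\cD$ which are immediate successors of injective modules. It is nonempty by \eqref{boundary}. Every $Y\in\mathcal Y$ is a quotient of an injective module, so $\Hom(Y,Z)\neq0$ implies $Z\in\sI$. By (F1), this applies to all modules on sectional paths starting at $Y$.

If $\cD$ is a stable tube, take the ray starting at any $Y\in\mathcal Y$. Otherwise $\cD$ has no $\tau$-periodic modules. If some $Y\in\mathcal Y$ lies on an oriented cycle in $\cD$, run through this cycle many times. Lemma \ref{straight} then gives sectional paths from $Y$ to $\tau^{-k}Y$ for arbitrarily large $k$.

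In the remaining case, choose $Y\in\mathcal Y$ from which no path of positive length in $\cD$ leads to $\mathcal Y$. By \eqref{boundary}, every path in $\Gamma_A$ starting at $Y$ stays in $\cD$, so it does not reach an injective module. A nonzero homomorphism from $Y$ to an indecomposable injective module therefore lies in $\rad^\infty$. Lemma \ref{chain}(i) gives a chain of irreducible homomorphisms starting at $Y$ with nonzero compositions. It passes through infinitely many modules of $\cD\cap\sI$.
\end{proof}

We now introduce coordinates on the semistable components with oriented cycles. Let $p,q\geq1$, and call $h(i,j)=qi-pj$ the \emph{height} of a point $(i,j)\in\mathbb Z^2$. A \emph{grid} is a family of indecomposable modules $X(i,j)$, indexed by the points of nonnegative height, with the following properties.
\begin{itemize}
\item[(G1)] $X(i+p,j+q)=X(i,j)$, and each module occurs at only finitely many heights.
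\item[(G2)] No $X(i,j)$ is projective or injective, and for $h(i,j+1)\geq0$ there is an almost split sequence
\[
0\to X(i,j)\to X(i+1,j)\oplus X(i,j+1)\to X(i+1,j+1)\to0 .
\]
\end{itemize}
Only finitely many modules occur below a given height. The notion is self-dual: the modules $DX(-j,-i)$ form a grid over $A^{\mathrm{op}}$, with $p$ and $q$ interchanged. The next proposition restates the known shape of these components.

\begin{prop}\label{grid}
Every infinite semistable component $\cD$ with an oriented cycle contains a grid with the following property.
\begin{enumerate}
\item If $\cD$ is a stable tube, the grid contains all but finitely many modules of $\cD$.
\item If $\cD$ is right stable and not a stable tube, then for each $X\in\cD$ the grid contains $\tau^{-k}X$ for all large $k$.
\item If $\cD$ is left stable and not a stable tube, then for each $X\in\cD$ the grid contains $\tau^{k}X$ for all large $k$.
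\end{enumerate}
\end{prop}

\begin{proof}
Case (iii) is dual to (ii). In case (i), let $p=q$ be the rank of the tube, and fix a module $S$ on its mouth. For $i>j$, let $X(i,j)$ be the module of quasi-length $i-j$ on the ray starting at $\tau^{-j}S$. In case (ii), use (F3) and put $p=m-t$, $q=m$ and $X(i,j)=\tau^{-j}Z_{i-j}$ for $i>j\geq1$. This family satisfies $X(i+p,j+q)=X(i,j)$ whenever both sides are defined, so it extends by this rule to all points of large height.

In both cases (G1) holds, and at large heights (G2) holds up to a possible further summand $E(i,j)$ of the middle term. Let $\ell(i,j)$ and $e(i,j)$ be the lengths of $X(i,j)$ and $E(i,j)$. For $j\ll0$ put
\[
\Delta(j)=\ell(p,j)-\ell(0,j)=\ell(0,j-q)-\ell(0,j).
\]
Additivity of length gives $\Delta(j+1)=\Delta(j)+\sum_{i=0}^{p-1}e(i,j)$. So $\Delta(j)$ does not increase as $j$ decreases. It is never negative, because otherwise $\ell(0,j-kq)$ would tend to $-\infty$ as $k$ grows. Hence $\Delta(j)$ is constant for $j\ll0$, and $E(i,j)=0$ at all points of large height. It remains to shift the coordinate $i$.
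\end{proof}

We call such a grid a \emph{grid of $\cD$}.

\begin{prop}\label{row}
Let $\cD$ be an infinite semistable component with an oriented cycle, and fix a grid of $\cD$. Assume that some path in $\Gamma_A$ leads from an injective module to $\cD$. Then there is $j_0$ such that $X(i,j)\in\sI$ for all points of large height with $j\equiv j_0\pmod q$.
\end{prop}

\begin{proof}
We first show that there are paths in $\Gamma_A$ which start at an injective module, consist of modules from $\sI$, and end at arbitrarily high points of the grid. In case (i) of Proposition \ref{grid} this follows from Lemma \ref{trace}. In case (ii), the infinitely many modules given by Lemma \ref{trace} lie in finitely many $\tau$-orbits. By the last part of Lemma \ref{left}, all but finitely many of them belong to the grid.

In case (iii), an oriented cycle of $\cD$ does not consist of stable modules, by (F2). Applying $\tau^{-1}$ to it repeatedly, as in \cite[Lemma 2.5]{MPS}, we obtain an oriented cycle in $\cD$ through an injective module $I$. Run through this cycle many times. The dual of Lemma \ref{straight} and (F1) give sectional paths from $I$ to $\tau^rI$ for arbitrarily large $r$, and these are the required paths.

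Let $a(i,j)$ be the length of $\Hom(DA,X(i,j))$ over $K$. The functor $\Hom(DA,-)$ is exact on the sequences in (G2). Hence $d(i)=a(i+1,j)-a(i,j)$ does not depend on $j$, and $d(i+p)=d(i)$ by (G1). Since $a\geq0$, the number $c=d(0)+\cdots+d(p-1)$ is nonnegative. If $c>0$, then $a(i,j)>0$ at all points of large height, and we are done.

Let $c=0$. Then each function $a(-,j)$ has period $p$ and attains its minimum on a residue class $i_0+p\mathbb Z$ which does not depend on $j$. Take one of the above paths, ending at a point of height at least $(p+1)q$, and follow it backwards. At a point $(i,j)$ of height at least $q$, the preceding module is $X(i-1,j)$ or $X(i,j-1)$, by (G2). The first step lowers the height by $q$, and the second raises it. The grid contains no injective module, so we must reach a height less than $q$. On the way the first coordinate takes at least $p$ consecutive values. Thus the path passes through some $X(i,j_0)$ with $i\equiv i_0\pmod p$. The minimum of $a(-,j_0)$ is therefore positive, and (G1) finishes the proof.
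\end{proof}

The following alternative is used in all the proofs below.

\begin{prop}\label{alt}
Let $X_0\to X_1\to\cdots$ be a path in $\Gamma_A$ such that $X_0$ is injective, all $X_n$ lie in $\Omega_A$, and each module occurs only finitely often. Then one of the following holds.
\begin{enumerate}
\item Infinitely many $X_n$ belong to a grid of an infinite semistable component with an oriented cycle. Moreover, there is $k\geq1$ such that $\pd\tau^{-k}X_n\geq2$ for infinitely many $n$.
\item All but finitely many $X_n$ belong to a right stable component $\cD$ without oriented cycles. Moreover, some $Y\in\cD$ has infinitely many successors $U$ in $\cD$ with $\pd U\geq2$ and $U\notin\cR_A$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that infinitely many $X_n$ are not right stable. Then infinitely many of them have the form $\tau^kI$ for one injective module $I$. By Lemma \ref{left} and Proposition \ref{grid}(iii), infinitely many $X_n$ lie in a grid.

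Otherwise all but finitely many $X_n$ lie in one infinite right stable component $\cD$. If $\cD$ has an oriented cycle, then again infinitely many $X_n$ lie in a grid of $\cD$. This is clear for a stable tube, and in the other case it follows from (F3) and the last part of Lemma \ref{left}.

Assume that infinitely many $X_n$ lie in a grid, and take $j_0$ from Proposition \ref{row}. For a point $(i,j)$ of large height, choose $k\in\{1,\dots,q\}$ with $j+k-1\equiv j_0\pmod q$. Then $\tau^{-k+1}X(i,j)=X(i+k-1,j+k-1)\in\sI$, so $\pd\tau^{-k}X(i,j)\geq2$. One value of $k$ serves for infinitely many $X_n$, and (i) holds.

It remains to treat the case where $\cD$ has no oriented cycle. Every module of $\cD$ is a predecessor of $\tau^{-k}X_n$ for some $k$ and all large $n$. By Lemma \ref{stable}, $\tau^{-k}X_n\in\Omega_A$ for large $n$. Hence all modules of $\cD$ are predecessors of projective modules, and Lemma \ref{right}(ii) shows that $\cD\cap\cR_A$ is empty. Now apply $\tau^{-1}$ to the infinitely many modules given by Lemma \ref{trace}.
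\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{pf1}

Clearly (i) implies (iii). Next we show that (iii) implies (ii). Let $M,N\in\ind A$ with $\pd M\geq2$ and $\id N\geq2$. There is a nonsplit exact sequence $0\to N\to N'\to W\to0$ in which $W$ is the radical of an indecomposable projective module. Every indecomposable summand of $N'$ has a nonzero image in $W$, since otherwise it would be equal to $N$ and the sequence would split. So these summands lie in $\sP$. Dually, there is an epimorphism $M'\to M$ such that all indecomposable summands of $M'$ lie in $\sI$. Hence $\rad^\infty(M,N)$ embeds into $\rad^\infty(M',N')$, which vanishes by (iii).

For the rest of the section assume (ii). Note that this condition is self-dual.

\begin{lem}\label{nochain}
Let $\xi=(X_n)$ be a chain with $\pd X_n\geq2$ for all $n$. Then $\Hom(\xi,Y)=0$ for every $Y\in\Omega_A$.
\end{lem}

\begin{proof}
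Suppose not. After dropping initial terms of $\xi$, Lemma \ref{chain}(ii) gives infinitely many modules $Y_r$ with $\Hom(\xi,Y_r)\neq0$. They lie in $\Omega_A$, because each $X_n$ is a successor of an injective module. By Lemmas \ref{stable} and \ref{right}(ii), one of them is not in $\cR_A$.

Choose $Y\in\ind A\setminus\cR_A$ of minimal length such that there is a nonzero $f\in\Hom(\xi,Y)$. By Lemma \ref{right}(i) there is a nonzero homomorphism $h:Y\to V$ in $\ind A$ with $\id V\geq2$. Then $hf_n\in\rad^\infty(X_n,V)=0$ for all $n$. Thus $\Hom(\xi,Y')\neq0$ for an indecomposable summand $Y'$ of $\Ker h$. But $Y'$ is shorter than $Y$, and $Y'\notin\cR_A$ because it is a predecessor of $Y$. This is a contradiction.
\end{proof}

\begin{lem}\label{ends}
For every $Y\in\Omega_A$ we have $\rad^\infty(DA,Y)=0$ and $\rad^\infty(Y,A)=0$.
\end{lem}

\begin{proof}
By duality it suffices to prove the first equality. Suppose it fails, and apply Nakayama's lemma to the right $\End(DA)$-module $\rad^\infty(DA,Y)$. We find an indecomposable injective module $I$ such that $\rad^\infty(I,Y)$ is not contained in
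\[
N=\rad^\infty(DA,Y)\cdot\rad(I,DA).
\]
Lemma \ref{chain}(i) gives a chain $\xi=(X_n)$ with $X_0=I$ and an element $f\in\Hom(\xi,Y)$ with $f_0\notin N$.

Since $f_0=f_1u_1$ and $u_1$ is in the radical, $f_1$ is not a sum of compositions $X_1\to DA\to Y$ with second factor in $\rad^\infty$. So Lemma \ref{shift} applies to the chain starting at $X_1$. It gives a chain $\xi'$ with terms $\tau^{-1}X_n$, $n\geq1$, and a module $Y'\in\Omega_A$ with $\Hom(\xi',Y')\neq0$. All $X_n$ lie in $\sI$, because $u_n\cdots u_1\neq0$. Hence all terms of $\xi'$ have projective dimension at least two, contrary to Lemma \ref{nochain}.
\end{proof}

We now prove (i). Suppose there is an infinite path from an injective to a projective module, and let $X\to Y$ be its first homomorphism lying in $\rad^\infty$. Then there is a path in $\Gamma_A$ from an injective module to $X$. By Lemma \ref{chain}(i) there are a chain $\xi=(X_n)$ of irreducible homomorphisms starting at $X$ and an element $f\in\Hom(\xi,Y)$ with $f_0\neq0$. The path followed by the chain satisfies the assumptions of Proposition \ref{alt}. We exclude both alternatives.

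By Lemma \ref{ends}, the assumption of Lemma \ref{shift} on $f_0$ now says only that $f_0\neq0$. So that lemma can be applied repeatedly, if we drop finitely many initial terms at each step. Thus, for every $k\geq1$, the modules $\tau^{-k}X_n$ with $n$ large are the terms of a chain $\xi^{(k)}$ such that $\Hom(\xi^{(k)},Y^{(k)})\neq0$ for some $Y^{(k)}\in\Omega_A$. If infinitely many of these terms had projective dimension at least two, they would form a subsequence contradicting Lemma \ref{nochain}. This excludes alternative (i) of Proposition \ref{alt}.

In alternative (ii), let $U$ be one of the infinitely many modules given there. By Lemma \ref{right}(i) there are nonzero homomorphisms $U\to V$ and $\tau^{-1}V\to P$ in $\ind A$, with $\id V\geq2$ and $P$ projective. The first is not in $\rad^\infty$, by our assumption. The second is not in $\rad^\infty$ by Lemma \ref{ends}, since $\tau^{-1}V\in\Omega_A$. Hence there is a path in $\Gamma_A$ from $U$ to $P$. Lemma \ref{interval} now shows that $\cD$ has an oriented cycle, a contradiction. \qed

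\section{Proofs of Theorems \ref{thm3} and \ref{thm4}}\label{pf2}

\begin{proof}[Proof of Theorem \ref{thm3}]
Consider the full subquiver of $\Gamma_A$ on the modules lying on paths in $\Gamma_A$ from an injective to a projective module. It is infinite and locally finite, and each of its vertices is reached within it from an injective module. By K\"onig's lemma it contains a path $X_0\to X_1\to\cdots$ of pairwise different modules with $X_0$ injective.

Lemma \ref{interval} excludes alternative (ii) of Proposition \ref{alt}. So there is an infinite semistable component with an oriented cycle which contains some $X_n$. Both Proposition \ref{row} and its dual apply to a grid of this component. They give $i_0$ and $j_0$ such that, at all points of large height,
\[
X(i,j)\in\sI\ \text{ if } j\equiv j_0\!\!\pmod q,\qquad
X(i,j)\in\sP\ \text{ if } i\equiv i_0\!\!\pmod p .
\]
Let $(i,j)$ be a point of large height satisfying both congruences. Then $X(i,j)\in\sI\cap\sP$. Further, $X=X(i-1,j+1)$ has $\tau X=X(i-2,j)\in\sI$ and $\tau^{-1}X=X(i,j+2)\in\sP$. So $\pd X\geq2$ and $\id X\geq2$. By (G1), both constructions give infinitely many modules.
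\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
If $A$ is laura, then $\Omega_A$ is finite. By Lemma \ref{chain}(i) there is then no infinite path from an injective to a projective module, so (b) holds. All the modules counted in (ii), (iii) and (iv) lie in $\Omega_A$. Hence (i) implies the other statements.

If (iii) or (iv) holds, then Theorem \ref{thm1} shows that every module of $\Omega_A$ lies on a path in $\Gamma_A$ from an injective to a projective module. So $\Omega_A$ is finite by Theorem \ref{thm3}, and $A$ is laura.

Finally, let $\Omega_A$ be infinite. Then a path as in Proposition \ref{alt} exists. If $A$ is almost laura, it is given by K\"onig's lemma, and otherwise by Lemma \ref{chain}(i), as in Section \ref{pf1}. In both alternatives we obtain infinitely many $U\in\ind A\setminus\cR_A$ with $\pd U\geq2$; in the first one this uses Lemmas \ref{stable} and \ref{right}(ii). By Lemma \ref{right}(i), statement (ii) fails. Hence (ii) implies (i).
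\end{proof}

\section{Example: proof of Theorem \ref{thm2}}\label{example}

Let $K$ be a field, and let $A$ be the gentle algebra given by the quiver
\[
1\xrightarrow{\ \varepsilon\ }2\overset{\alpha}{\underset{\beta}{\rightrightarrows}}3\xrightarrow{\ \gamma\ }4\xrightarrow{\ \delta\ }5
\]
and the relations $\varepsilon\beta=\alpha\gamma=\gamma\delta=0$. We view $A$-modules as representations, and write $S_i$ and $P_i$ for the simple and the indecomposable projective module at the vertex $i$. Let $Z$ be the representation with $Z_2=Z_3=K$ and $Z_\alpha=1$, which is zero elsewhere. Then
\[
\rad P_1=Z,\quad \rad P_2=S_3\oplus P_3,\quad \rad P_3=S_4,\quad \rad P_4=P_5,
\]
and $\beta$ gives an exact sequence $0\to P_3\to P_2\to Z\to0$. So the groups $\Ext^2(S_i,X)$ vanish for $i=4,5$, and for $i=1,2,3$ they are
\[
\Coker X_\beta,\qquad \Ker X_\delta/\Imi X_\gamma,\qquad \Coker X_\delta .
\]
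In the same way, the groups $\Tor_2(X,DS_i)$ vanish for $i=1,2$, and for $i=3,4,5$ they are
\[
\Ker X_\varepsilon,\qquad \Ker X_\alpha,\qquad \Ker X_\gamma/\Imi X_\alpha .
\]
Thus $\id X\leq1$ if and only if the first three spaces vanish, and $\pd X\leq1$ if and only if the last three vanish.

In particular, $\pd S_3\geq2$ and $\id Z\geq2$. Over the Kronecker algebra given by $\alpha$ and $\beta$, the module $S_3$ is projective and $Z$ is regular. So the inclusion $S_3\to Z$ lies in the infinite radical over that quotient algebra, and hence over $A$. Therefore $A$ is not almost laura.

We now verify (c). The indecomposable $A$-modules are string and band modules \cite{BR}. The arrow $\delta$ occurs only in the string of $P_4$, while $\varepsilon$ and $\gamma$ occur only at the ends of strings. Hence every $X\in\ind A$ other than $S_1,S_4,S_5,P_4$ has the following properties:
\begin{itemize}
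\item its restriction $\overline X$ to the vertices $2,3$ is an indecomposable Kronecker module;
\item $X_5=0$, the map $X_\gamma$ is surjective, and $X_\varepsilon$ is injective.
\end{itemize}
Let $\mathcal Q$ consist of $S_4,S_5,P_4$ and of those $X$ for which $\overline X$ is postprojective. In the latter case $X_\beta$ is injective, so $X_1=0$.

Let $X\in\ind A\setminus\mathcal Q$. Then either $X=S_1$, which is injective, or $\overline X$ is regular or preinjective. In the second case $X_\beta$ is surjective or $X_\alpha$ is bijective, and the above formulas give $\id X\leq1$ or $\pd X\leq1$, respectively. So every indecomposable module with both dimensions at least two belongs to $\mathcal Q$. There are infinitely many such modules, since all indecomposable postprojective Kronecker modules have this property.

The set $\mathcal Q_n=\{X\in\mathcal Q\mid\dim X_2\leq n\}$ is finite and contains $S_4,S_5,P_4$. We claim that it is closed under predecessors. Let $f:X\to Y$ be a nonzero homomorphism in $\ind A$ with $Y\in\mathcal Q_n$ and $X\neq S_4,S_5,P_4$. Since $Y_1=0$, $X_5=0$ and $X_\gamma$ is surjective, $f$ induces a nonzero homomorphism $\overline X\to\overline Y$. Hence $\overline X$ is postprojective with $\dim X_2\leq\dim Y_2$, and the claim follows.

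Thus every module of $\mathcal Q$ has only finitely many predecessors. By Lemma \ref{chain}(i), no infinite path ends in $\mathcal Q$, and so $A$ satisfies (c). \qed

\begin{thebibliography}{99}

\bibitem{AC} I.~Assem and F.~U.~Coelho, Two-sided gluings of tilted algebras, J. Algebra 269 (2003), 456--479.

\bibitem{ACT} I.~Assem, F.~U.~Coelho and S.~Trepode, The left and the right parts of a module category, J. Algebra 281 (2004), 518--534.

\bibitem{ARS} M.~Auslander, I.~Reiten and S.~O.~Smal{\o}, Representation Theory of Artin Algebras, Cambridge Stud. Adv. Math. 36, Cambridge University Press, 1995.

\bibitem{BR} M.~C.~R.~Butler and C.~M.~Ringel, Auslander-Reiten sequences with few middle terms and applications to string algebras, Comm. Algebra 15 (1987), 145--179.

\bibitem{CDHL} D.~Castonguay, J.~Dionne, F.~Huard and M.~Lanzilotta, Toupie algebra, some examples of laura algebras, arXiv:1011.5136.

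\bibitem{CL} F.~U.~Coelho and M.~Lanzilotta, Algebras with small homological dimensions, Manuscripta Math. 100 (1999), 1--11.

\bibitem{Di} J.~Dionne, Alg\`ebres de cordes de type laura et conjecture de Skowro\'nski, Ph.D. thesis, Universit\'e de Sherbrooke, 2008.

\bibitem{HPR} D.~Happel, U.~Preiser and C.~M.~Ringel, Vinberg's characterization of Dynkin diagrams using subadditive functions with application to DTr-periodic modules, Lecture Notes in Math. 832, Springer, 1980, 280--294.

\bibitem{HRS} D.~Happel, I.~Reiten and S.~O.~Smal{\o}, Tilting in abelian categories and quasitilted algebras, Mem. Amer. Math. Soc. 120 (1996), no.~575.

\bibitem{IT} K.~Igusa and G.~Todorov, A characterization of finite Auslander-Reiten quivers, J. Algebra 89 (1984), 148--177.

\bibitem{Li1} S.~Liu, Degrees of irreducible maps and the shapes of Auslander-Reiten quivers, J. London Math. Soc. 45 (1992), 32--54.

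\bibitem{Li2} S.~Liu, Semi-stable components of an Auslander-Reiten quiver, J. London Math. Soc. 47 (1993), 405--416.

\bibitem{MPS} P.~Malicki, J.~A.~de la Pe\~na and A.~Skowro\'nski, Finite cycles of indecomposable modules, arXiv:1306.0929.

\bibitem{RS} I.~Reiten and A.~Skowro\'nski, Generalized double tilted algebras, J. Math. Soc. Japan 56 (2004), 269--288.

\bibitem{Sk1} A.~Skowro\'nski, Regular Auslander-Reiten components containing directing modules, Proc. Amer. Math. Soc. 120 (1994), 19--26.

\bibitem{Sk2} A.~Skowro\'nski, Minimal representation-infinite artin algebras, Math. Proc. Cambridge Philos. Soc. 116 (1994), 229--243.

\bibitem{Sk3} A.~Skowro\'nski, On artin algebras with almost all indecomposable modules of projective or injective dimension at most one, Cent. Eur. J. Math. 1 (2003), 108--122.

\bibitem{Sy} A.~Skowyrski, Cycle-finite algebras with almost all indecomposable modules of projective or injective dimension at most one, Colloq. Math. 132 (2013), 239--270.

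\bibitem{Sm} D.~Smith, Almost laura algebras, J. Algebra 319 (2008), 432--456; arXiv:math/0702562.

\bibitem{Zh} Y.~Zhang, The structure of stable components, Canad. J. Math. 43 (1991), 652--672.

\end{thebibliography}

\end{document}
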